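\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\title{The spline ring of the weak order and its lattice quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Spl}{\mathcal{S}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\inv}{\mathbf{N}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
Each lattice congruence of the weak order on a finite Coxeter group defines a fan, which need not be simplicial. We determine the ring of piecewise polynomial functions on all these fans at once. We attach a piecewise linear function to each shard and show that the products of these functions along canonical join representations form a basis adapted to every congruence. Modulo global linear functions, each of these rings has a quadratic Gr\"obner basis whose initial ideal records the canonical join complex, so it is Koszul. We then prove an injective hard Lefschetz theorem for these rings. As a consequence, in every finite type, the descent numbers of every essential lattice quotient are top-heavy and satisfy the growth conditions of the $g$-theorem. The basis extends to all Coxeter groups of finite rank.

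\medskip
\noindent
\textsc{keywords.} Weak order $\cdot$ lattice quotients $\cdot$ shards $\cdot$ splines $\cdot$ Koszul algebras $\cdot$ hard Lefschetz.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The chambers of the arrangement of a finite Coxeter group~$W$ are indexed by the elements of~$W$, and the weak order arranges them into a lattice~\cite{BjornerBrenti}. N.~Reading proved in~\cite{Reading-fans} that merging chambers along the classes of a lattice congruence~$\equiv$ produces a complete fan~$\Fan_\equiv$. Cambrian fans, the normal fans of generalized associahedra, are the best known examples. A.~Dermenjian, C.~Hohlweg and V.~Pilaud~\cite{DHP} described the cones of every dimension in~$\Fan_\equiv$ as congruence classes of the facial weak order.

The intersection theory of a fan is carried by its ring of \emph{splines}, that is, of continuous piecewise polynomial functions. For a rational fan, this is the equivariant Chow cohomology of the toric variety~\cite{Payne}. For a simplicial fan it is the face ring~\cite{Billera}, and its hard Lefschetz property in the polytopal case gives the necessary conditions of the $g$-theorem~\cite{Stanley, McMullen}. Quotient fans are called simplicial in~\cite{DHP}, but many of them are not~\cite{PilaudSantos}, and the splines on a non-simplicial coarsening of the Coxeter fan need not even be generated in degree one (see Remark~\ref{rem:octahedron}).

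The closest earlier results concern degree one. V.~Pilaud and F.~Santos~\cite{PilaudSantos} proved that all quotient fans of type~$A$ are polytopal. A.~Padrol, V.~Pilaud and J.~Ritter~\cite{PPR} constructed shard polytopes in types~$A$ and~$B$, whose support functions give a basis of the piecewise linear functions adapted to all congruences. See~\cite{PSZ} for a survey, including candidates in other types coming from quiver representations.

This paper treats all degrees and all types. It has four goals:
\begin{enumerate}
\item To construct a basis of the splines on the Coxeter fan, made of products of piecewise linear functions indexed by shards, which contains a basis of the splines on every quotient fan (see Theorem~\ref{thm:basis} and Corollary~\ref{coro:basisQuotient}).
\item To extend this basis to infinite Coxeter groups (see Theorem~\ref{thm:infinite}).
\item To present the reduced spline ring of every quotient fan by a quadratic Gr\"obner basis, and to deduce that it is Koszul (see Theorem~\ref{thm:Groebner}).
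\item To prove a hard Lefschetz theorem for these rings (see Theorem~\ref{thm:Lefschetz}). If~$h_k$ counts the elements with~$k$ lower covers in an essential lattice quotient in rank~$n$, it gives
\[
h_k \le h_j \quad\text{for all } k \le j \le n-k,
\]
through injections that go up in the lattice. Moreover, $h_1 = h_{n-1}$ exactly when the fan is simplicial (see Corollary~\ref{coro:inequalities}).
\end{enumerate}

The central computation is the integral of a product of shard functions over a face of the permutahedron (Proposition~\ref{prop:integral}). It uses no classification. The other tools are borrowed. Triangular bases and localization sums are standard in equivariant cohomology~\cite{GuilleminZara}, and Lemma~\ref{lem:Hall} is a form of the classical vanishing criterion for mixed volumes. The convex functions that we need are obtained by weighting shards along the forcing order, an idea from~\cite{PilaudSantos}. The passage through intersection cohomology follows A.~Bj\"orner and T.~Ekedahl~\cite{BjornerEkedahl}, see also~\cite{HuhWang}, and relies on K.~Karu's theorem~\cite{Karu}.

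\section{Preliminaries}
\label{sec:preliminaries}

We refer to~\cite{BjornerBrenti} for Coxeter groups and to~\cite{Reading-congruences, Reading-shards} for shards and congruences. Readers who know this material only need our notation and Lemma~\ref{lem:support}.

\subsection{Roots and weak order}

Let~$(W,S)$ be a finite Coxeter system of rank~$n$, with identity~$1$ and longest element~$w_\circ$, acting on an $n$-dimensional Euclidean space~$V$. We normalize all roots to have length one, and denote by~$\alpha_s$ the simple roots and by~$\Phi^+$ the positive roots. Fix a linear form~$\hgt$ on~$V$ which is positive on the simple roots. We call it the \emph{height}.

The \emph{inversion set} of~$w$ is~$\inv(w) = \Phi^+ \cap w(-\Phi^+)$, and the (right) \emph{weak order} is the inclusion order on inversion sets. An \emph{edge} is a cover relation~$e = (w,ws)$ with~$s \in S$ and~$w < ws$. Its \emph{root} is~$\beta_e = w(\alpha_s)$, so that~$\inv(ws) = \inv(w) \cup \{\beta_e\}$.

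Let~$D_R(w)$ be the set of right descents of~$w$ and let~$\des(w) = |D_R(w)|$. The \emph{lower edges} of~$w$ are the edges~$(ws,w)$ for~$s \in D_R(w)$. Their roots~$-w(\alpha_s)$ are linearly independent. An element~$j$ is \emph{join-irreducible} if it has a single lower edge~$(j_\star,j)$.

\subsection{Faces and polygons}
\label{subsec:faces}

A \emph{face} is a standard parabolic coset~$F = xW_I$, where~$x$ is always the minimal representative. It is the weak order interval~$[x, xw_{\circ,I}]$. The \emph{simple roots of~$F$} are the roots~$\gamma_s = x(\alpha_s)$ for~$s \in I$. The root of any edge of~$F$ is a nonnegative combination of the~$\gamma_s$, and its \emph{support} is the set of~$s \in I$ with a nonzero coefficient.

The top element~$xw_{\circ,I}$ is the only element of~$F$ whose inversion set contains all the~$\gamma_s$. The edges of~$F$ incident to it have roots~$\gamma_s$ for~$s \in I$. The \emph{lower face} of~$w \in W$ is~$F_w = wW_{D_R(w)}$, whose top element is~$w$.

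A \emph{polygon} is a face with~$|I| = 2$. It consists of two chains of the same length~$m$. The roots read~$\beta_1, \dots, \beta_m$ along one chain and~$\beta_m, \dots, \beta_1$ along the other, and
\begin{equation}
\label{eq:dihedral}
\beta_i = \frac{\sin(i\pi/m)}{\sin(\pi/m)} \, \beta_1 + \frac{\sin((i-1)\pi/m)}{\sin(\pi/m)} \, \beta_m .
\end{equation}
The two bottom edges and the two top edges, which have roots~$\beta_1$ and~$\beta_m$, are called \emph{basic}. The others are \emph{side edges}. For~$1 < i < m$, both coefficients in~\eqref{eq:dihedral} are at least~$1$. Hence the roots of side edges are strictly higher than the roots of basic edges.

\subsection{Shards and canonical join representations}

Declare equivalent the two basic edges of a polygon that have the same root. The classes of the equivalence relation so generated are N.~Reading's \emph{shards}, seen as sets of edges. We write~$\Sigma(e)$ for the shard of~$e$. All edges of a shard~$\Sigma$ have the same root, whose height we denote by~$\hgt(\Sigma)$.

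The \emph{forcing order}~$\prec$ is the transitive closure of the relations~$\Sigma(e) \prec \Sigma(e')$, where~$e$ is a basic edge and~$e'$ is a side edge of the same polygon. It is a strict partial order, since
\begin{equation}
\label{eq:height}
\Sigma \prec \Sigma' \quad\Longrightarrow\quad \hgt(\Sigma) < \hgt(\Sigma').
\end{equation}

We use the following result of N.~Reading and D.~Speyer, valid in any Coxeter group.

\begin{theorem}[{\cite[Theorem~8.1]{ReadingSpeyer}}]
\label{thm:canonical}
For each lower edge~$e$ of~$w$, the set of elements~$v \le w$ with~$\beta_e \in \inv(v)$ has a unique minimal element~$j(e)$. The canonical join representation of~$w$ is~$w = \bigvee_e j(e)$, where~$e$ runs over the lower edges of~$w$.
\end{theorem}

By uniqueness, two basic edges of a polygon with the same root have the same label~$j(e)$. The label of~$(j_\star,j)$ is~$j$. If the upper end of an edge~$e$ has two descents, then~$e$ is a top edge of a polygon, so it is equivalent to an edge lying lower. Therefore each shard~$\Sigma$ contains exactly one edge~$(j_\star,j)$ with~$j$ join-irreducible. We write~$j = j_\Sigma$.

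Let~$\Sh(w)$ be the set of the~$\des(w)$ shards of the lower edges of~$w$, and let~$\hgt(w)$ be the sum of their heights. Since
\begin{equation}
\label{eq:join}
w = \bigvee_{\Sigma \in \Sh(w)} j_\Sigma,
\end{equation}
the set~$\Sh(w)$ determines~$w$. These sets are the faces of the \emph{canonical join complex}. As the weak order is semidistributive, this complex is flag by a theorem of E.~Barnard~\cite{Barnard}. In other words, call two distinct shards \emph{compatible} if they lie in a common set~$\Sh(w)$. Then the sets~$\Sh(w)$ are exactly the sets of pairwise compatible shards.

\begin{lemma}
\label{lem:support}
Let~$F = xW_I$ be a face, let~$\Sigma_s$ be the shard of~$(x,xs)$ for~$s \in I$, and let~$e$ be an edge of~$F$.
\begin{enumerate}[(i)]
\item If~$\beta_e = \gamma_s$, then~$\Sigma(e) = \Sigma_s$.
\item If~$\beta_e$ is not a simple root of~$F$, then~$\Sigma_s \prec \Sigma(e)$ for all~$s$ in its support.
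\end{enumerate}
In particular, if~$F = F_w$ then~$\Sh(w) = \{\Sigma_s \mid s \in I\}$.
\end{lemma}

\begin{proof}
We use induction on the length of the lower end~$u$ of~$e = (u,ur)$. The case~$u = x$ is clear. Otherwise~$u$ has a descent~$t \in I$, and~$e$ is not a bottom edge of the polygon~$uW_{\{r,t\}} \subseteq F$. The induction hypothesis applies to the two bottom edges~$e_1, e_2$ of this polygon.

If~$e$ is a top edge, it has the same root and the same shard as~$e_1$ or~$e_2$. If~$e$ is a side edge, then by~\eqref{eq:dihedral} its root is not simple in~$F$, and its support is the union of those of~$\beta_{e_1}$ and~$\beta_{e_2}$. We conclude since~$\Sigma(e_1) \prec \Sigma(e)$ and~$\Sigma(e_2) \prec \Sigma(e)$.
\end{proof}

\subsection{Lattice congruences and quotient fans}
\label{subsec:congruences}

A lattice congruence~$\equiv$ of the weak order \emph{contracts} the edge~$(w,ws)$ if~$w \equiv ws$. If it contracts a basic edge of a polygon, it also contracts the other basic edge with the same root and all side edges, see~\cite[Section~4.2]{DHP}. Hence the uncontracted edges form a union of shards, and the set~$\U_\equiv$ of these shards is a lower set of the forcing order.

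The classes of~$\equiv$ are intervals. Their minimal elements form the set
\[
L_\equiv = \{w \in W \mid \Sh(w) \subseteq \U_\equiv\},
\]
on which the weak order is isomorphic to the quotient lattice. The class of~$w \in L_\equiv$ has~$\des(w)$ lower covers in the quotient. We let~$h_k$ be the number of elements of~$L_\equiv$ with~$k$ descents.

The \emph{quotient fan}~$\Fan_\equiv$ has one maximal cone for each class, namely the union of the chambers of its elements~\cite{Reading-fans}. The congruence is \emph{essential} if it contracts no edge~$(1,s)$. By Lemma~\ref{lem:support}, this amounts to~$w_\circ \in L_\equiv$. Every lattice quotient is an essential quotient of the weak order on some standard parabolic subgroup~\cite{Reading-congruences}.

\section{Splines on the Coxeter complex}
\label{sec:splines}

In this section we define one linear spline for each shard, integrate their products over faces, and deduce a basis of the spline ring.

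\subsection{Shard splines}

Let~$R$ be the symmetric algebra of~$V$, seen as the ring of polynomial functions on~$V$. Let~$R_+$ be the ideal generated by~$V$.

\begin{definition}
A \emph{spline} is a map~$f \colon W \to R$ such that~$\beta_e$ divides~$f(w) - f(ws)$ for every edge~$e = (w,ws)$. Splines form a graded $R$-algebra~$\Spl$. For a spline~$f$ of degree one, called a \emph{linear} spline, the \emph{bend}~$b_e(f) \in \R$ is defined by
\[
f(w) - f(ws) = b_e(f) \, \beta_e .
\]
\end{definition}

Placing the polynomial~$f(w)$ on the chamber of~$w$ identifies~$\Spl$ with the ring of continuous piecewise polynomial functions on the Coxeter fan. A linear spline is convex if and only if all its bends are nonnegative.

Consider a polygon, and let~$e_i$ and~$e'_i$ be the edges with root~$\beta_i$ on its two chains. Summing along both chains gives
\begin{equation}
\label{eq:polygon}
\sum_{i=1}^m b_{e_i}(f) \, \beta_i = \sum_{i=1}^m b_{e'_i}(f) \, \beta_i .
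\end{equation}

\begin{lemma}
\label{lem:extension}
There is a unique linear spline~$f$ with~$f(1) = 0$ and with prescribed bends on the edges~$(j_\star,j)$, for~$j$ join-irreducible.
\end{lemma}

\begin{proof}
We define~$f(w)$ by induction on the length of~$w$. If~$\des(w) \le 1$, its value is prescribed. Otherwise~$f(w)$ must lie on all the lines~$f(ws) + \R \, w(\alpha_s)$ for~$s \in D_R(w)$.

For two descents~$s$ and~$t$, there is a path from~$ws$ to~$wt$ in the polygon~$wW_{\{s,t\}}$ which avoids~$w$. It shows that~$f(ws) - f(wt)$ is a combination of~$w(\alpha_s)$ and~$w(\alpha_t)$. So our lines meet pairwise. Their directions are linearly independent, so no three of them are coplanar. They therefore have exactly one common point.
\end{proof}

\begin{definition}
The \emph{shard spline}~$p_\Sigma$ is the linear spline with~$p_\Sigma(1) = 0$, with bend~$1$ on the lower edge of~$j_\Sigma$, and with bend~$0$ on the lower edge of every other join-irreducible element.
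\end{definition}

A shard spline is controlled both by the weak order and by the forcing order.

\begin{proposition}
\label{prop:shardSpline}
For any shard~$\Sigma$,
\begin{enumerate}[(i)]
\item $p_\Sigma(v) = 0$ unless~$v \ge j_\Sigma$,
\item $b_e(p_\Sigma) = 1$ if~$\Sigma(e) = \Sigma$, and~$b_e(p_\Sigma) = 0$ if~$\Sigma(e) \not\preceq \Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), we use induction on the length of~$v \not\ge j_\Sigma$. The spline vanishes on all lower covers of~$v$. If~$\des(v) \le 1$, then~$p_\Sigma(v) = 0$ by definition. Otherwise~$p_\Sigma(v)$ is a multiple of two independent roots, so it is zero.

For~(ii), we consider an edge~$e$ with~$\Sigma(e) \not\prec \Sigma$ and use induction on the length of its upper end. If this end is join-irreducible, the claim holds by definition. Otherwise~$e$ is a top edge of a polygon. Each side edge~$e'$ of this polygon satisfies~$\Sigma(e) \prec \Sigma(e')$, hence~$\Sigma(e') \not\preceq \Sigma$, and its bend vanishes by induction. By~\eqref{eq:polygon}, the bend of~$e$ then equals that of the bottom edge with the same root. This edge lies in~$\Sigma(e)$, and the induction hypothesis applies to it.
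\end{proof}

\begin{example}
\label{exm:A2}
In type~$A_2$, write~$\alpha = \alpha_s$ and~$\beta = \alpha_t$. The four shards have join-irreducible elements~$s$, $t$, $st$ and~$ts$. The first two lie below the last two in the forcing order. Indexing shard splines by these elements, their values are
\[
\begin{array}{c|cccccc}
 & 1 & s & t & st & ts & sts \\ \hline
p_s & 0 & -\alpha & 0 & -\alpha & 0 & -\alpha \\
p_t & 0 & 0 & -\beta & 0 & -\beta & -\beta \\
p_{st} & 0 & 0 & 0 & -\alpha-\beta & 0 & -\alpha \\
p_{ts} & 0 & 0 & 0 & 0 & -\alpha-\beta & -\beta
\end{array}
\]
The spline~$p_{st}$ is not convex, while~$p_{st} + p_t$ is the support function of a triangle.
\end{example}

\subsection{Integrals over faces}

\begin{definition}
The \emph{integral} of a spline~$f$ over a face~$F = xW_I$ is
\[
\int_F f = \sum_{v \in F} \frac{f(v)}{\prod_{s \in I} v(\alpha_s)} .
\]
\end{definition}

\begin{lemma}
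\label{lem:polynomial}
The integral over~$F$ is an $R$-linear map~$\Spl \to R$ of degree~$-|I|$. In particular, it vanishes on splines of degree less than~$|I|$.
\end{lemma}

\begin{proof}
Each denominator is a product of independent roots, so all poles are simple. The terms with a pole along a given root~$\beta$ come in pairs~$v, vs$ with~$v(\alpha_s) = \beta$. We have~$vs(\alpha_s) = -\beta$. Modulo~$\beta$, we have~$f(vs) = f(v)$ and~$vs(\alpha_t) = v(\alpha_t)$ for all~$t$. The two residues thus cancel, and the sum is a polynomial.
\end{proof}

\begin{lemma}
\label{lem:Hall}
Let~$F = xW_I$ be a face with~$|I| = k$, let~$f_1, \dots, f_k$ be linear splines, and let~$K_1, \dots, K_k \subseteq I$. Assume that, for each~$i$, every edge of~$F$ on which~$f_i$ has a nonzero bend has its root supported in~$K_i$. If~$\int_F f_1 \cdots f_k \ne 0$, then there are distinct elements~$s_1 \in K_1, \dots, s_k \in K_k$.
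\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polynomial}, the integral is a real number, and it does not change when we replace~$f_i$ by~$f_i - f_i(x)$. So we can assume that all values of~$f_i$ on~$F$ lie in the span of~$\{\gamma_s \mid s \in K_i\}$.

Suppose that there is no system of distinct representatives. By Hall's theorem, there is a set~$T$ of indices such that~$K = \bigcup_{i \in T} K_i$ satisfies~$|K| < |T|$. Evaluate the sum defining the integral at a point where~$\gamma_s$ takes the value~$\varepsilon > 0$ for~$s \in K$ and the value~$1$ for~$s \in I \smallsetminus K$. Each numerator is~$O(\varepsilon^{|T|})$.

A factor~$v(\alpha_s)$ of a denominator is a nonzero multiple of~$\varepsilon$ if it lies in the span of~$\{\gamma_t \mid t \in K\}$, and otherwise it has a nonzero limit as~$\varepsilon \to 0$. The factors of a given denominator are independent, so at most~$|K|$ of them are of the first kind. The integral is thus~$O(\varepsilon^{|T|-|K|})$. Being constant, it is zero.
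\end{proof}

\begin{proposition}
\label{prop:integral}
Let~$w \in W$ have~$k$ descents, and let~$\Theta_1, \dots, \Theta_k$ be shards, not necessarily distinct.
\begin{enumerate}[(i)]
\item If~$\{\Theta_1, \dots, \Theta_k\} = \Sh(w)$, then~$\int_{F_w} p_{\Theta_1} \cdots p_{\Theta_k} = 1$.
\item Otherwise, $\int_{F_w} p_{\Theta_1} \cdots p_{\Theta_k} = 0$ unless~$\hgt(w) < \hgt(\Theta_1) + \dots + \hgt(\Theta_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write~$F_w = xW_I$ and~$\Sh(w) = \{\Sigma_s \mid s \in I\}$ as in Lemma~\ref{lem:support}.

We start with~(ii). If~$p_{\Theta_i}$ has a nonzero bend on an edge~$e$ of~$F_w$, then~$\Sigma(e) \preceq \Theta_i$ by Proposition~\ref{prop:shardSpline}. By Lemma~\ref{lem:support}, the root~$\beta_e$ is then supported in~$K_i = \{s \in I \mid \Sigma_s \preceq \Theta_i\}$. If the integral is nonzero, Lemma~\ref{lem:Hall} gives an ordering~$s_1, \dots, s_k$ of~$I$ with~$\Sigma_{s_i} \preceq \Theta_i$ for all~$i$. One of these relations is strict since~$\{\Theta_1, \dots, \Theta_k\} \ne \Sh(w)$, and we conclude by~\eqref{eq:height}.

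For~(i), let~$q_s$ be the spline defined by~$q_s(v) = -\gamma_s$ if~$\gamma_s \in \inv(v)$, and~$q_s(v) = 0$ otherwise. It has bend~$1$ on the edges with root~$\gamma_s$ and bend~$0$ on all others. Set~$r_s = p_{\Sigma_s} - q_s$. By Lemma~\ref{lem:support}\,(i), $r_s$ has bend~$0$ on the edges of~$F_w$ with root~$\gamma_s$. Any edge~$e$ of~$F_w$ on which~$r_s$ has a nonzero bend thus satisfies~$\beta_e \ne \gamma_s$ and~$\Sigma(e) \preceq \Sigma_s$. By Lemma~\ref{lem:support}, its root is supported in~$\{t \in I \mid \Sigma_t \prec \Sigma_s\}$.

Now expand~$\prod_{s \in I} (q_s + r_s)$. Suppose that a term containing some factor~$r_s$ has a nonzero integral. Lemma~\ref{lem:Hall} then gives a permutation~$\sigma$ of~$I$ such that~$\Sigma_{\sigma(s)} \preceq \Sigma_s$ for all~$s$, with at least one strict relation. Summing heights, this contradicts~\eqref{eq:height}.

Only the term~$\prod_{s \in I} q_s$ remains. It vanishes at all elements of~$F_w$ except~$w$, where it equals~$\prod_{s \in I} (-\gamma_s) = \prod_{s \in I} w(\alpha_s)$. Its integral is~$1$.
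\end{proof}

\subsection{A monomial basis}

For~$w \in W$, define the \emph{shard monomial}
\[
p_w = \prod_{\Sigma \in \Sh(w)} p_\Sigma,
\]
which has degree~$\des(w)$. For a lower set~$\U$ of the forcing order, let~$\Spl_\U$ be the ring of splines~$f$ such that~$f(w) = f(ws)$ whenever the shard of the edge~$(w,ws)$ is not in~$\U$.

\begin{theorem}
\label{thm:basis}
\begin{enumerate}[(i)]
\item For any~$w \in W$, we have~$p_w(v) = 0$ unless~$v \ge w$, and
\[
p_w(w) = \prod_{s \in D_R(w)} w(\alpha_s).
\]
\item For any lower set~$\U$, the $R$-module~$\Spl_\U$ is free with basis~$\{p_w \mid \Sh(w) \subseteq \U\}$. In particular, the shard monomials form a basis of~$\Spl$.
\end{enumerate}
\end{theorem}

\begin{proof}
If~$p_w(v) \ne 0$, then~$v \ge j_\Sigma$ for all~$\Sigma \in \Sh(w)$ by Proposition~\ref{prop:shardSpline}\,(i), so~$v \ge w$ by~\eqref{eq:join}. The sum defining~$\int_{F_w} p_w$ therefore reduces to the term~$v = w$, and Proposition~\ref{prop:integral}\,(i) gives the value of~$p_w(w)$. This proves~(i), which implies that the~$p_w$ are linearly independent over~$R$.

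By Proposition~\ref{prop:shardSpline}\,(ii), we have~$p_\Sigma \in \Spl_\U$ for all~$\Sigma \in \U$. Hence~$p_w \in \Spl_\U$ when~$\Sh(w) \subseteq \U$.

To see that these elements span~$\Spl_\U$, list~$W$ by increasing length. Let~$f \in \Spl_\U$ be nonzero and let~$w$ be the first element with~$f(w) \ne 0$. Since~$f$ vanishes on all lower covers of~$w$, we have~$\Sh(w) \subseteq \U$. For the same reason, $f(w)$ is divisible by each of the independent roots~$w(\alpha_s)$ for~$s \in D_R(w)$, and thus by~$p_w(w)$. Subtracting the corresponding multiple of~$p_w$ from~$f$ gives an element of~$\Spl_\U$ which vanishes up to and including~$w$. We conclude by induction.
\end{proof}

\subsection{Infinite Coxeter groups}

Let~$(W,S)$ now be any Coxeter system of finite rank. We let~$V$ be its standard geometric representation and~$R$ the ring of polynomial functions on~$V^*$. We only call faces the finite standard parabolic cosets, that is, the cells of the Davis complex. Shards, forcing and splines are then defined as before.

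\begin{theorem}
\label{thm:infinite}
Every spline has a unique expansion~$f = \sum_{w \in W} c_w p_w$ with~$c_w \in R$, the sum being finite at each element of~$W$. For a lower set~$\U$, we have~$f \in \Spl_\U$ if and only if~$c_w = 0$ whenever~$\Sh(w) \not\subseteq \U$.
\end{theorem}

\begin{proof}
The group~$W_{D_R(w)}$ is finite for every~$w$, so lower faces are faces. Theorem~\ref{thm:canonical} holds in this generality. The proofs of Lemma~\ref{lem:support}, of the statements from Lemma~\ref{lem:extension} to Proposition~\ref{prop:integral}, and of Theorem~\ref{thm:basis}\,(i) only use this theorem, finite faces, and inductions on length. They thus remain valid.

Each element of~$W$ lies above finitely many others, so any sum~$\sum_w c_w p_w$ is pointwise finite and defines a spline. There are finitely many elements of each length. The elimination in the proof of Theorem~\ref{thm:basis} therefore determines the coefficients one after the other, and for~$f \in \Spl_\U$ it only uses elements with~$\Sh(w) \subseteq \U$. Conversely, these~$p_w$ all lie in~$\Spl_\U$.
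\end{proof}

\section{The rings of the lattice quotients}
\label{sec:quotients}

From now on~$W$ is finite again and~$\equiv$ is a lattice congruence of the weak order. We give a basis and a presentation of the ring of splines on~$\Fan_\equiv$, and then turn to its Lefschetz properties.

\subsection{Splines on quotient fans}

Let~$\Spl_\equiv$ be the ring of continuous piecewise polynomial functions on~$\Fan_\equiv$. Its elements are the splines that are constant on the classes of~$\equiv$, so~$\Spl_\equiv = \Spl_{\U_\equiv}$. The \emph{reduced spline ring} is
\[
A_\equiv = \Spl_\equiv / R_+ \Spl_\equiv,
\]
and we write~$A = \Spl / R_+ \Spl$ for that of the Coxeter fan. Theorem~\ref{thm:basis} gives the following.

\begin{corollary}
\label{coro:basisQuotient}
The shard monomials~$p_w$ for~$w \in L_\equiv$ form an $R$-basis of~$\Spl_\equiv$ and a linear basis of~$A_\equiv$. In particular, $A_\equiv$ is generated in degree one, $\dim A^k_\equiv = h_k$, and the natural map~$A_\equiv \to A$ is injective.
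\end{corollary}

\begin{remark}
\label{rem:octahedron}
This fails for arbitrary coarsenings of the Coxeter fan. The normal fan of the octahedron coarsens the Coxeter fan of type~$A_3$. All facets of the octahedron are triangles, so its linear splines are spanned by~$V$ and its support function~$\lambda$. The product of the four edge directions at a vertex, extended by zero, is a spline of degree four. It does not belong to~$R[\lambda]$, because a nonzero polynomial in~$\lambda$ that vanishes at five vertices has degree at least five.
\end{remark}

\subsection{Straightening and the Koszul property}

The \emph{height} of a product of shard splines is the sum of the heights of its shards, counted with multiplicity. Thus~$p_w$ has height~$\hgt(w)$.

\begin{proposition}
\label{prop:straightening}
Let~$M = p_{\Theta_1} \cdots p_{\Theta_k}$, where the~$\Theta_i$ are not distinct and pairwise compatible. Then in~$A$, the product~$M$ is a linear combination of shard monomials of strictly smaller height. These only involve shards lying weakly below some~$\Theta_i$ in the forcing order.
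\end{proposition}

\begin{proof}
Let~$\U$ be the lower set generated by the~$\Theta_i$. By Theorem~\ref{thm:basis}, we have~$M = \sum_{\Sh(w) \subseteq \U} c_w p_w$, where~$c_w \in R$ is homogeneous of degree~$k - \des(w)$. Only the terms with~$\des(w) = k$ survive in~$A$. If there is a nonzero such term, choose one, say~$c_v p_v$, with~$\hgt(v)$ maximal.

Integrate the expansion over~$F_v$. The terms with~$\des(w) < k$ give zero by Lemma~\ref{lem:polynomial}. The terms with~$\des(w) = k$ and~$w \ne v$ give zero by Proposition~\ref{prop:integral}\,(ii) and the choice of~$v$. Hence~$\int_{F_v} M = c_v \ne 0$. Since~$\{\Theta_1, \dots, \Theta_k\} \ne \Sh(v)$, Proposition~\ref{prop:integral}\,(ii) shows that~$\hgt(v)$ is smaller than the height of~$M$.
\end{proof}

Consider the polynomial ring~$P = \R[y_\Sigma \mid \Sigma \in \U_\equiv]$. Give the variable~$y_\Sigma$ the weight~$\hgt(\Sigma)$, and choose any monomial order refining these weights. For two shards~$\Sigma$ and~$\Theta$ that are equal or incompatible, Proposition~\ref{prop:straightening} expresses~$p_\Sigma p_\Theta$ in~$A$ as~$\sum_w c^w_{\Sigma,\Theta} \, p_w$, with coefficients that do not depend on~$\equiv$.

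\begin{theorem}
\label{thm:Groebner}
The map~$y_\Sigma \mapsto p_\Sigma$ is a surjection~$P \to A_\equiv$. Its kernel has a Gr\"obner basis consisting of the quadrics
\[
y_\Sigma \, y_\Theta - \sum_w c^w_{\Sigma,\Theta} \prod_{\Xi \in \Sh(w)} y_\Xi,
\]
for~$\Sigma, \Theta \in \U_\equiv$ equal or incompatible. Its initial ideal is generated by the squares of the variables and the Stanley--Reisner ideal of the canonical join complex restricted to~$\U_\equiv$. Consequently, $A_\equiv$ is a Koszul algebra.
\end{theorem}

\begin{proof}
Surjectivity is part of Corollary~\ref{coro:basisQuotient}. By Proposition~\ref{prop:straightening}, each of these quadrics lies in~$P$ and has leading monomial~$y_\Sigma y_\Theta$. It belongs to the kernel because~$A_\equiv \to A$ is injective.

A monomial is divisible by none of these leading monomials exactly when its shards are distinct and pairwise compatible. As the canonical join complex is flag, these monomials are the products~$\prod_{\Xi \in \Sh(w)} y_\Xi$ for~$w \in L_\equiv$. Their images are linearly independent in~$A_\equiv$, so the quadrics form a Gr\"obner basis. Finally, an algebra defined by a quadratic Gr\"obner basis is Koszul, see~\cite{Froberg}.
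\end{proof}

\begin{remark}
Suppose that, for each shard~$\Sigma$, we are given a linear spline~$p'_\Sigma$ which bends along~$\Sigma$ and only along shards~$\Theta \preceq \Sigma$. The support functions of the shard polytopes of~\cite{PPR} are of this kind. In~$A$, the class of~$p'_\Sigma$ is a nonzero multiple of~$p_\Sigma$ plus a combination of the~$p_\Theta$ with~$\Theta \prec \Sigma$. By Proposition~\ref{prop:straightening}, the monomials~$\prod_{\Sigma \in \Sh(w)} p'_\Sigma$ are triangular in the~$p_w$ with respect to height. They thus also give a basis of every ring~$A_\equiv$.
\end{remark}

\subsection{Convex splines and faces}

To state a Lefschetz theorem we need a strictly convex function on~$\Fan_\equiv$. Shard splines provide one by the weighting argument of~\cite{PilaudSantos}.

\begin{proposition}
\label{prop:convex}
There is a linear spline~$\lambda \in \Spl_\equiv$ with a positive bend on every uncontracted edge. For any such~$\lambda$, the fan~$\Fan_\equiv$ is the normal fan of the polytope~$Q = \conv\{\lambda(w) \mid w \in W\}$.
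\end{proposition}

\begin{proof}
Set~$\lambda = \sum_{\Sigma \in \U_\equiv} c_\Sigma \, p_\Sigma$. By Proposition~\ref{prop:shardSpline}\,(ii), an edge~$e$ in a shard~$\Theta \in \U_\equiv$ has bend
\[
b_e(\lambda) = c_\Theta + \sum_{\Sigma \in \U_\equiv, \; \Sigma \succ \Theta} c_\Sigma \, b_e(p_\Sigma).
\]
Choosing the coefficients by decreasing height, each one large enough, makes all these bends positive.

Such a spline is convex. Its domains of linearity are convex unions of chambers, bounded exactly by the walls of the uncontracted edges. They are therefore the maximal cones of~$\Fan_\equiv$, and~$\lambda$ is the support function of~$Q$.
\end{proof}

We orient the edges of~$Q$ by decreasing height, so that~$\lambda(w)$ lies below~$\lambda(ws)$ for each uncontracted edge~$(w,ws)$. The next statement is a form of the bisimplicial property of~\cite{Reading-fans}. It shows that the numbers~$h_k$ determine the face numbers of~$Q$, hence the number of classes of each dimension in the facial congruence of~\cite{DHP}.

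\begin{lemma}
\label{lem:faces}
The polytope~$Q$ has~$\sum_k \binom{k}{d} h_k$ faces of dimension~$d$.
\end{lemma}

\begin{proof}
Fix~$w \in L_\equiv$. For~$J \subseteq D_R(w)$, the set~$\conv\{\lambda(v) \mid v \in wW_J\}$ is the face of~$Q$ that maximizes a generic vector of the Coxeter cone of~$wW_J$. Its top vertex is~$\lambda(w)$. Its direction is spanned by the roots~$w(\alpha_s)$ for~$s \in J$, so it has dimension~$|J|$.

It suffices to show that every edge of~$Q$ going down from~$\lambda(w)$ ends at some~$\lambda(ws)$ with~$s \in D_R(w)$. Indeed, a face is determined by its edges at its top vertex. Such an edge of~$Q$ is~$[\lambda(u), \lambda(u')]$ for an uncontracted edge~$(u,u')$ with~$u' \equiv w$. The class of~$u$ is then covered by that of~$w$ in the quotient. Its minimal element is smaller than~$w$, so it lies weakly below~$ws$ for some descent~$s$. Since~$ws \not\equiv w$, we get~$u \equiv ws$.
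\end{proof}

\subsection{Hard Lefschetz and descent numbers}

For a complete fan~$\Fan$, let~$A(\Fan)$ denote its ring of splines modulo the ideal generated by~$V$. We use the following result, which does not require~$\Fan$ to be rational. The direct summand is given by the decomposition theorem for fans~\cite{BBFK, BresslerLunts}, and its Lefschetz property is K.~Karu's theorem~\cite{Karu}.

\begin{theorem}[\cite{BBFK, BresslerLunts, Karu}]
\label{thm:Karu}
Let~$\Fan$ be the normal fan of an $n$-dimensional polytope in~$V$ with support function~$\lambda$, and let~$\Fan'$ be a simplicial fan refining~$\Fan$. The graded $A(\Fan)$-module~$A(\Fan')$ has a direct summand~$I\!H(\Fan)$ containing~$1$ such that multiplication by~$\lambda^{n-2k}$ is an isomorphism~$I\!H^k(\Fan) \to I\!H^{n-k}(\Fan)$ for all~$k \le n/2$.
\end{theorem}

\begin{theorem}
\label{thm:Lefschetz}
Let~$\equiv$ be an essential lattice congruence of the weak order on a finite Coxeter group of rank~$n$, and let~$\lambda$ be as in Proposition~\ref{prop:convex}. For all~$k \le j \le n-k$, multiplication by~$\lambda^{j-k}$ is an injective map~$A^k_\equiv \to A^j_\equiv$.
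\end{theorem}

\begin{proof}
Since~$w_\circ \in L_\equiv$, the polytope~$Q$ has dimension~$n$. Apply Theorem~\ref{thm:Karu} with~$\Fan = \Fan_\equiv$ and with~$\Fan'$ the Coxeter fan. The image of~$A_\equiv$ in~$A$ is the submodule generated by~$1$, so it lies in~$I\!H(\Fan_\equiv)$. By Corollary~\ref{coro:basisQuotient}, $A_\equiv$ thus embeds in~$I\!H(\Fan_\equiv)$. Multiplication by~$\lambda^{n-2k}$ is therefore injective on~$A^k_\equiv$, and so is multiplication by any smaller power of~$\lambda$.
\end{proof}

Recall that an \emph{$M$-sequence} is the Hilbert function of a graded commutative algebra generated in degree one.

\begin{corollary}
\label{coro:inequalities}
Let~$\equiv$ be an essential lattice congruence in rank~$n$.
\begin{enumerate}[(i)]
\item For~$k \le j \le n-k$, there is an injection~$\varphi$ from the elements of~$L_\equiv$ with~$k$ descents to those with~$j$ descents such that~$w \le \varphi(w)$ for all~$w$. In particular, $h_k \le h_j$.
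\item The sequence~$h_0, \; h_1 - h_0, \; \dots, \; h_{\lceil n/2 \rceil} - h_{\lceil n/2 \rceil - 1}$ is an $M$-sequence.
\item The fan~$\Fan_\equiv$ is simplicial if and only if~$h_1 = h_{n-1}$, and in this case~$h_k = h_{n-k}$ for all~$k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(i), expand~$\lambda^{j-k} p_w = \sum_v c_v p_v$. By Theorem~\ref{thm:basis}\,(i), this spline vanishes at all elements that are not above~$w$, and it is nonzero at any minimal~$v$ with~$c_v \ne 0$. Hence~$c_v = 0$ unless~$v \ge w$. By Theorem~\ref{thm:Lefschetz}, the matrix of~$\lambda^{j-k} \colon A^k_\equiv \to A^j_\equiv$ in the shard monomials has a nonzero minor of size~$h_k$. Any nonzero term in the expansion of this minor gives~$\varphi$.

For~(ii), Theorem~\ref{thm:Lefschetz} shows that this sequence is the Hilbert function of~$A_\equiv / \lambda A_\equiv$ truncated above degree~$\lceil n/2 \rceil$. This algebra is generated in degree one by Corollary~\ref{coro:basisQuotient}.

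For~(iii), the linear splines on~$\Fan_\equiv$ form a space of dimension~$n + h_1$ by Corollary~\ref{coro:basisQuotient}. Since~$h_n = 1$, Lemma~\ref{lem:faces} shows that~$\Fan_\equiv$ has~$n + h_{n-1}$ rays. A linear spline is determined by its values on the rays, and these values can be chosen freely exactly when all cones are simplicial. In that case, Lemma~\ref{lem:faces} identifies~$(h_k)$ with the $h$-vector of the simple polytope~$Q$, which is symmetric.
\end{proof}

\subsection{Two examples: Cambrian and Baxter congruences}

\subsubsection{Cambrian congruences}

For the $c$-Cambrian congruence, $L_\equiv$ is the set of $c$-sortable elements, there is one uncontracted shard for each positive root, and the~$h_k$ are the Narayana numbers of~$W$, see~\cite{Reading-shards}. The reduced spline ring of the $c$-Cambrian fan thus has one generator for each positive root and a monomial basis indexed by the $c$-sortable elements. The relations for all Coxeter elements~$c$ are taken from the single list of Theorem~\ref{thm:Groebner}.

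In type~$A_2$, with the notation of Example~\ref{exm:A2}, integrating over the hexagon gives this list:
\begin{gather*}
p_s^2 = p_t^2 = p_s p_{st} = p_t p_{ts} = 0, \\
p_t p_{st} = p_s p_{ts} = p_{st} p_{ts} = p_s p_t,
\qquad
p_{st}^2 = p_{ts}^2 = -p_s p_t .
\end{gather*}
The ring of the pentagon, for~$c = st$, is obtained by omitting~$p_{ts}$ and the relations that involve it.

\subsubsection{The Baxter congruence}

In type~$A_3$, the congruence of~\cite{LawReading} associated with diagonal rectangulations contracts the two shards whose join-irreducible permutations are~$2413$ and~$3412$. No other permutation has a lower edge in these shards, so
\[
(h_0, h_1, h_2, h_3) = (1, 9, 11, 1).
\]
The polytope~$Q$ has~$22$ vertices, $34$ edges and~$14$ facets, and it is not simple. Its reduced spline ring is Koszul with nine generators. It does not satisfy Poincar\'e duality, but multiplication by~$\lambda$ is injective from degree one to degree two.

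\begin{remark}
Our proofs use that the forcing relation is acyclic, through~\eqref{eq:height}. This fails for some simplicial arrangements that are not reflection arrangements~\cite{CuntzEliaLabbe}. We do not know whether Theorems~\ref{thm:Groebner} and~\ref{thm:Lefschetz} extend to the lattice quotients of the posets of regions of all simplicial arrangements.
\end{remark}

\end{document}
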